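# Cone-Constrained Principal Component Analysis: Exact Gaussian Comparison and Finite-Sample Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-negative PCA maximizes a quadratic form over the unit vectors of the positive orthant. For the Gaussian spiked model, Montanari and Richard found the limits of the optimal value and of the overlap with the signal, assuming that the signal's entries have a limiting empirical law. We strengthen their theorem in three ways.

(i) For every closed convex cone, every signal in it and every signal-to-noise ratio, the value is given by an explicit formula up to an error of the optimal order $n^{-1/2}$.

(ii) For the orthant and other acute cones, whenever the estimator correlates with the signal, its law is within $e^{-cn}$ in total variation of the law of the solution of a vector denoising problem. Central limit theorems follow.

(iii) Under the assumptions of Montanari and Richard, and with a non-zero spike, the problem has only one stationary point with high probability. Its exact support can be found in nearly linear time.

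## 1 Introduction

Let $\mathcal C\subseteq\mathbb R^n$ be a closed convex cone, $\mathcal S$ its set of unit vectors, and $v_0\in\mathcal S$ an unknown signal. We observe
$$X=\beta\,v_0v_0^{\mathsf T}+Z,\tag{Symmetric Model}$$
where $Z$ is symmetric with independent entries $Z_{ij}\sim\mathsf N(0,1/n)$ for $i<j$ and $Z_{ii}\sim \mathsf N(0,2/n)$. The maximum likelihood estimator $v^+$ attains
$$\lambda^+=\max_{v\in\mathcal S}\ \langle v,Xv\rangle .\tag{Cone PCA}$$
This problem is not convex, and for the orthant it is NP-hard in the worst case. Put $\mu(v)=\langle v,v_0\rangle$. The Sudakov–Fernique inequality bounds $\mathbb E\lambda^+$ by the expectation of
$$\hat\lambda=\max_{v\in\mathcal S}\ \big\{\beta\mu(v)^2+2\langle g,v\rangle\big\},\qquad g\sim\mathsf N(0,I/n).\tag{Vector Problem}$$
We denote the maximizer of this problem by $\hat v$.

Montanari and Richard [MR14, Theorems 2 and 4] studied the orthant under the following hypothesis.

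**(H)** The empirical law of the entries of $\sqrt n\,v_0$ converges weakly to the law of a random variable $V$ with $\mathbb EV^2=1$.

They matched the comparison bound to leading order by analyzing a fixed number of steps of approximate message passing (AMP). This gave the limits of $\lambda^+$ and $\mu(v^+)$, without a rate. We ask how accurate the comparison really is, and for which cones and signals.

1. Their formula for the value holds with error $O(n^{-1/2})$ for every cone and every signal, with a universal constant (Theorem 1). A rectangular version also holds (Theorem 3).
2. Suppose $\mu\ge0$ on $\mathcal C$ and the predicted overlap is bounded away from zero. Then the comparison is an identity in law, up to an exponentially small error (Theorem 2). This gives Gaussian fluctuations for the value and the overlap. Without a spike, the orthant satisfies $\sqrt n(\lambda^+-\sqrt2)\Rightarrow\mathsf N(0,1/2)$.
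3. For the orthant under (H) with $\beta>0$, projected power iteration converges to $v^+$ from every starting point. Started from AMP, it converges geometrically (Theorem 4).

Our lower bounds come from counting stationary points. The Kac–Rice formulas for the matrix problem and for the vector problem contain the same Gaussian density, so only two determinants need to be compared. Their signed expectations are equal. An induction on the dimension controls their positive parts.

We treat only Gaussian noise. Theorem 2 is proved only for symmetric matrices, and Theorem 4 only for the orthant. We give no convergence rate from an arbitrary starting point.

### 1.1 Related literature

**Constrained PCA.** Deshpande, Montanari and Richard [DMR14] introduced the problem for general cones and bounded its minimax risk through the statistical dimension. They, and later Yi and Neykov [YN20], proved error bounds for projected power iteration. These bounds are not sharp in their constants and do not show that the iteration reaches the optimizer. State evolution for non-separable maps [BMN20] extends the AMP method beyond the orthant, asymptotically and for a fixed number of steps. Bandeira, Kunisky and Wein [BKW20] showed that the natural semidefinite relaxation of non-negative PCA is not tight.

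**Gaussian comparison.** Upper bounds for cone-restricted norms appear in [AL14]. The Gaussian min-max theorem [TOH15] reverses such bounds for convex-concave problems, which ours is not.

**Random landscapes.** On the whole sphere, a strong external field or spike removes spurious critical points [FLD14, BCNS21, ABL21, HS23]. Fluctuations of the unconstrained spiked ground state are treated in [BF23]. We borrow the following ideas:

- trading a determinant for one more matrix dimension [ABC13];
- applying Kac–Rice face by face [AT07, TLT13];
- polar coordinates for cones [MT13];
- proving local concavity by Gaussian comparison [Cel24].

Our signed identity is a form of the principle that the expected Euler characteristic depends only on the induced metric [AT07]. That principle is usually applied to upper tails [TTA05]. Here it determines the whole law of the optimizer.

### 1.2 Organization of the paper

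Section 2 states the results. Section 3 gives the upper bounds, Section 4 the counting formulas and lower bounds, and Section 5 the algorithm. Proofs are in Section 6 and the appendices.

## 2 Main results

### 2.1 Definitions

Let $\Pi$ be the Euclidean projection onto $\mathcal C$, and $\mathcal C^\circ$ the polar cone.

**Definition 2.1.** Put
$$\mathsf D(x)=\mathbb E\|\Pi(xv_0+g)\|^2,\qquad \mathsf F=(\sqrt{\mathsf D})',\qquad \mathsf R(\beta)=\max_{x\ge0}\Big\{2\sqrt{\mathsf D(x)}-\frac{x^2}\beta\Big\}.$$
Let $\mathsf T(\beta)$ be the maximizer, which is unique by Lemma 6.1, and let $\mu_*(\beta)=\mathsf F(\mathsf T(\beta))$. For $\beta=0$ set $\mathsf T=0$ and $\mathsf R=2\sqrt{\mathsf D(0)}$.

For the orthant, these are the functions of [MR14] evaluated at the empirical law of $\sqrt n\,v_0$. Under (H) they converge to the functions built from $\mathsf D_V(x)=\mathbb E(xV+\zeta)_+^2$, where $\zeta\sim\mathsf N(0,1)$ is independent of $V$. We write these limits as $\mathsf F_V,\mathsf T_V,\mathsf R_V$.

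**Definition 2.2.** A point $v\in\mathcal S$ is *stationary* for a smooth function $f$ if $\frac12\nabla f(v)=\ell v+w$ for some $\ell\in\mathbb R$ and some $w\in\mathcal C^\circ$ with $w\perp v$.

Every local maximum on $\mathcal S$ is stationary.

### 2.2 Symmetric matrices

**Theorem 1.** *There is a universal constant $C$ with the following property. For all $n$, $\mathcal C$, $v_0\in\mathcal S$, $\beta\ge0$ and $t>0$, with probability at least $1-Ce^{-t^2/C}$,*
$$|\lambda^+-\mathsf R(\beta)|\le\frac t{\sqrt n},\qquad \big|\mu(v^+)^2-\mu_*(\beta)^2\big|\le C\Big(\frac{t}{\beta\sqrt n}\Big)^{1/2}.$$
*The same bounds hold for $(\hat\lambda,\hat v)$.*

The first bound is optimal: if $\mathcal C$ is a ray, then $\lambda^+\sim\mathsf N(\beta,2/n)$. For $\beta>0$, the limits in [MR14, Theorem 2] follow by Borel–Cantelli.

Theorem 1 also covers every non-negative signal with $o(n)$ non-zero entries, where (H) fails. In that case $\mathsf D(x)\to\frac12+x^2$. Hence $(\lambda^+,\mu(v^+)^2)$ tends to $(\beta+\frac1{2\beta},\,1-\frac1{2\beta^2})$ for $\beta>1/\sqrt2$, and to $(\sqrt2,0)$ for $0<\beta\le1/\sqrt2$.

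**Theorem 2.** *Fix $a\in(0,1)$. Assume that $\mu\ge0$ on $\mathcal C$, that $\beta\in[a,1/a]$, and that $\mu_*(\beta)\ge a$. The following hold with constants $c,C>0$ depending only on $a$.*

*(a) If $N\sim\mathsf N(0,1)$ is independent of $X$, then*
$$d_{\rm TV}\Big(\big(v^+,\ \lambda^++\sqrt{2/n}\,N\big),\ \big(\hat v,\ \hat\lambda\big)\Big)\le Ce^{-cn}.$$

*(b) If $\mathcal C$ is polyhedral, then with probability at least $1-Ce^{-cn}$, $v^+$ is the only stationary point of $\langle v,Xv\rangle$ with $\mu(v)\ge a/2$.*

*(c) If $\mathcal C$ is polyhedral and $\mathbb E\langle v_0,\Pi g\rangle\ge a$, then with probability at least $1-Ce^{-cn}$, $v^+$ is the only stationary point.*

The condition $\mu\ge0$ holds for every self-dual cone, including the orthant and the positive semidefinite cone. Also $\mu_*\ge\mathsf F(0)\ge\mathbb E\langle v_0,\Pi g\rangle$. For the orthant the last quantity equals $\|v_0\|_1/\sqrt{2\pi n}$, so all three parts apply under (H) for every $\beta>0$. Parts (a) and (b) also apply to signals with $o(n)$ non-zero entries when $\beta>1/\sqrt2$.

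**Remark 2.3.** The hypothesis on $\mu_*$ cannot be dropped. Take $\mathcal C=\{\mu\ge0\}$ and $\beta<1$. Then $\mu(\hat v)=0$ whenever $\langle g,v_0\rangle<0$ and the component of $g$ orthogonal to $v_0$ has norm at least $\beta$. This event has probability tending to $1/2$. On the other hand, $v^+$ is a top eigenvector of $X$, so $\mu(v^+)\ne0$ almost surely.

The next result confirms the scale $n^{-1/2}$ suggested by the simulations in [MR14, Section 5.2].

**Corollary 2.4.** *Let $\mathcal C$ be the orthant. Assume (H) and $\beta>0$. Let $U=(\mathsf T_VV+\zeta)_+$ and, evaluating $\mathsf D_V,\mathsf F_V,\mathsf F_V'$ at $\mathsf T_V$, let*
$$\Xi=\bigg(\frac{U^2}{\sqrt{\mathsf D_V}},\ \ \frac{VU/\sqrt{\mathsf D_V}-\mathsf F_VU^2/(2\mathsf D_V)}{1-\beta\mathsf F_V'}\bigg).$$
*Then*
$$\sqrt n\,\big(\lambda^+-\mathsf R(\beta),\ \mu(v^+)-\mu_*(\beta)\big)\ \Rightarrow\ \mathsf N\big(0,\ \mathbb E\,\mathrm{Cov}(\Xi\mid V)-\mathrm{diag}(2,0)\big).$$
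*For $\beta=0$, we have $\sqrt n(\lambda^+-\sqrt2)\Rightarrow\mathsf N(0,1/2)$.*

### 2.3 Rectangular matrices

Now let $\mathcal C\subseteq\mathbb R^p$ and $X=\sqrt\beta\,u_0v_0^{\mathsf T}+Z\in\mathbb R^{n\times p}$. Here $\|u_0\|=1$, $v_0\in\mathcal S$, and the $Z_{ij}$ are i.i.d. $\mathsf N(0,1/n)$. Let $v^+$ attain $\sigma^+=\max_{v\in\mathcal S}\|Xv\|$. Use $g\sim\mathsf N(0,I_p/n)$ in Definition 2.1, and put
$$\mathsf R^{\rm rec}=\max_{0\le x\le\sqrt\beta}\Big\{\sqrt{1-x^2/\beta}+\sqrt{\mathsf D(x)}\Big\},$$
with maximizer $\mathsf S$.

**Theorem 3.** *For each $\beta>0$ there is $C=C(\beta)$ such that, for all $n,p,\mathcal C,u_0,v_0$ and $t>0$, with probability at least $1-Ce^{-t^2/C}$,*
$$|\sigma^+-\mathsf R^{\rm rec}|\le t/\sqrt n,\qquad \big|\mu(v^+)^2-\mathsf F(\mathsf S)^2\big|\le C\sqrt t\,n^{-1/4}.$$

This contains the limits in [MR14, Theorem 4] and places no condition on $p/n$.

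### 2.4 Additional notations

Constants $c,C>0$ may change from line to line. We write $\phi_d$ for the standard Gaussian density in dimension $d$, and $P_T$ for the projection onto a subspace $T$. The compression of a matrix $B$ to $T$ is $B|_T$, its top eigenvalue is $\lambda_1(B)$, and $\det_+B=\det(B)\mathbf 1\{B\succ0\}$. An empty matrix is positive definite and has determinant $1$.

We write $M_j$ for a $j\times j$ GOE matrix with off-diagonal variance $1$ and diagonal variance $2$. We use Gaussian concentration for Lipschitz functions throughout.

## 3 Upper bounds on cone PCA values

We use the Sudakov–Fernique inequality in the form of [Vit00]. If two continuous Gaussian processes on a compact set have the same mean function, and the increments of the first have smaller variances, then the first has the smaller expected maximum.

**Lemma 3.1.** *In the symmetric model, $\mathbb E\lambda^+\le\mathbb E\hat\lambda\le\mathsf R(\beta)+C/\sqrt n$ with $C$ universal. The second inequality also holds for $g\sim\mathsf N(0,I_p/n)$, for any $p$.*

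**Lemma 3.2.** *In the rectangular model, let $\beta'=\beta\sqrt{1-\mathsf S^2/\beta}$. Then $\beta/\sqrt{1+\beta}\le\beta'\le\beta$ and $\mathsf S=\mathsf T(\beta')$. For $|\epsilon|\le\beta'/2$,*
$$\mathbb E\max_{v\in\mathcal S}\Big\{\|Xv\|+\frac\epsilon2\mu(v)^2\Big\}\le\mathsf R^{\rm rec}+\frac{\mathsf R(\beta'+\epsilon)-\mathsf R(\beta')}2+\frac C{\sqrt n}.$$

Both lemmas are proved in Section 6.2.

## 4 Counting stationary points

### 4.1 A common Kac–Rice density

In this section $\mathcal C$ is polyhedral, and we rescale the noise to $W=\sqrt nZ$ and $G=\sqrt n\,g$. For $\theta,h\ge0$, let $\Phi(v)=\theta\mu(v)^2+2h\mu(v)$ and
$$f(v)=\Phi(v)+\langle v,Wv\rangle,\qquad \hat f(v)=\Phi(v)+2\langle G,v\rangle .$$

Let $v\in\mathcal S$ lie in the relative interior of a face $\mathcal F$ of dimension $j+1$. Put
$$T=\mathrm{span}(\mathcal F)\cap v^\perp,\qquad b=\tfrac12\nabla\Phi(v)=(\theta\mu+h)v_0,\qquad m=\langle b,v\rangle .$$
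The three objects
$$\xi=\langle v,Wv\rangle\sim\mathsf N(0,2),\qquad P_{v^\perp}Wv,\qquad M=W|_{v^\perp}$$
are independent. The second is a standard Gaussian vector in $v^\perp$ and the third is a GOE matrix. Likewise $\zeta=\langle G,v\rangle$ is independent of the standard Gaussian vector $P_{v^\perp}G$.

At a stationary point, the multiplier in Definition 2.2 is $\ell=m+\xi$ for $f$, and $r=m+\zeta$ for $\hat f$. The Hessians along $\mathcal F\cap\mathcal S$ are $-2H$ and $-2\hat H$, where
$$H=\ell I-(M+\theta v_0v_0^{\mathsf T})|_T,\qquad \hat H=rI-\theta v_0v_0^{\mathsf T}|_T .$$

Define a measure on pairs $(v,w)$ by
$$\nu(\mathrm dv,\mathrm dw)=\sum_{\mathcal F}\phi_{n-1}(w-P_{v^\perp}b)\,\mathrm dv\,\mathrm dw .$$
Here $\mathrm dv$ is surface measure on the relative interior of $\mathcal F\cap\mathcal S$ (counting measure if $j=0$). The measure $\mathrm dw$ is Lebesgue measure on the normal cone $\mathcal C^\circ\cap\mathcal F^\perp$.

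**Proposition 4.1.** *Almost surely all stationary points have non-singular Hessians. For non-negative measurable $\varphi$,*
$$\mathbb E\!\!\sum_{v\text{ stat. for }f}\!\!\varphi(v,w,\xi,M)=\int\mathbb E\big[|\det H|\,\varphi\big]\,\mathrm d\nu,\qquad \mathbb E\!\!\sum_{v\text{ stat. for }\hat f}\!\!\varphi(v,w,\zeta)=\int\mathbb E\big[|\det\hat H|\,\varphi\big]\,\mathrm d\nu .$$
*On the right, $\xi,M,\zeta$ have their unconditional laws.*

*Proof.* Let $\Psi$ be a smooth Gaussian vector field with non-degenerate one-point laws. The Kac–Rice theorem [AW09, Theorems 6.2 and 6.4, Proposition 6.5] says that its zeros are almost surely non-degenerate, and that
$$\mathbb E\sum_{\Psi(v)=0}\varphi=\int p_{\Psi(v)}(0)\,\mathbb E\big[|\det\nabla\Psi|\,\varphi\mid\Psi(v)=0\big]\,\mathrm dv .$$
Apply this on each face to $\Psi=P_T(Wv+b)$. Then integrate over the normal component $w=P_{\mathcal F^\perp}(Wv+b)$, using the independence noted above. For $\hat f$, replace $Wv$ by $G$. ∎

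Every $y$ with $\Pi y\ne0$ can be written as $y=rv+w$, with $r=\|\Pi y\|$ and $v=\Pi y/r$. In these coordinates $\mathrm dy=r^j\,\mathrm dr\,\mathrm dv\,\mathrm dw$ on each face. Let $\mathbb Q$ be the measure on $\{\Pi y\ne0\}$ with density $\phi_n(y-b(v))$. Then
$$\mathbb Q(\varphi)=\int\mathbb E\big[r_+^j\,\varphi(r,v,w)\big]\,\mathrm d\nu,\qquad r=m+\zeta,\tag{1}$$
where $r_+^0=\mathbf 1\{r>0\}$. When $\theta=0$, $\mathbb Q$ is the law of $G+hv_0$ restricted to $\{\Pi y\neq0\}$.

### 4.2 Determinants and lower bounds

With $\xi\sim\mathsf N(0,2)$ independent of $M_j$, put
$$\mathsf A_j(m)=\mathbb E\det{}_+\big((m+\xi)I-M_j\big),\qquad \bar{\mathsf A}_j(m)=\mathbb E\big|\det\big((m+\xi)I-M_j\big)\big|,\qquad \mathsf B_j(m)=\mathbb E(m+\zeta)_+^j .$$
For rectangular matrices, let $M$ be an $i\times j$ standard Gaussian matrix independent of $\zeta$, and put
$$\mathsf A_{ij}(m_1,m_2)=\mathbb E\det{}_+\begin{pmatrix}(m_1+\zeta)I_i&-M\\-M^{\mathsf T}&(m_2+\zeta)I_j\end{pmatrix}.$$

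**Lemma 4.2.** *The following hold with a universal constant $C$.*

*(a) $\mathbb E\det(D+\zeta I-M_j)=\det D$ for every symmetric $D$, where $\zeta$ and $M_j$ are independent.*

*(b) For $m\ge0$, $\mathsf A_j(m)\le2\mathsf B_j(m)$ and $\bar{\mathsf A}_j(m)\le2(j+1)\mathsf B_j(m)$.*

*(c) For $m\ge-2$, $\mathsf A_j(m)\le C\,\mathsf B_j(m)$.*

*(d) For $m_1,m_2\ge-1$, $\mathsf A_{ij}(m_1,m_2)\le C\,\mathsf B_i(m_1)\mathsf B_j(m_2)$.*

Subtracting a positive semidefinite matrix can only decrease $\det_+$. So when $\mu\ge0$ on $\mathcal C$, part (b) and Eq. (1) give
$$\mathbb E\sum_{v\text{ local max of }f}\varphi(v)\le2\,\mathbb Q(\varphi).\tag{2}$$

**Lemma 4.3.** *For every closed convex cone, $\mathbb E\lambda^+\ge\mathsf R(\beta)-C/\sqrt n$ with $C$ universal, and $\mathbb E\sigma^+\ge\mathsf R^{\rm rec}-C(\beta)/\sqrt n$.*

These two lemmas are proved in Sections 6.3 and 6.4.

## 5 Projected power algorithm

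Let $\mathcal C$ be the orthant and fix $L\ge\beta+4$. From $u^0\in\mathcal S$, iterate
$$u^{k+1}=\frac{\big((X+LI)u^k\big)_+}{\big\|\big((X+LI)u^k\big)_+\big\|}.$$

**Theorem 4.** *Assume $\beta\in[a,1/a]$ and $\|v_0\|_1\ge a\sqrt n$. There are $c,C,\delta_0>0$, depending only on $a$ and $L$, such that with probability at least $1-Ce^{-cn}$:*

*(a) $u^k\to v^+$ for every $u^0\in\mathcal S$;*

*(b) $\|u^k-v^+\|\le Ce^{-ck}$ for all $k$, whenever $\langle u^0,Xu^0\rangle\ge\lambda^+-\delta_0$.*

*With probability at least $1-C/n$, the iterates in (b) have the same support as $v^+$ for all $k\ge C\log n$.*

Under (H), [MR14, Theorem 6] states that the AMP estimates $\tilde v^k\in\mathcal S$ satisfy $\lim_k\lim_n\langle\tilde v^k,X\tilde v^k\rangle=\mathsf R_V(\beta)$ almost surely. So a bounded number of AMP steps gives a starting point for (b), with probability tending to one.

The support $S$ of $v^+$ is therefore found with $O(n^2\log n)$ arithmetic operations, and $v^+$ is the top eigenvector of the principal submatrix on $S$. Accuracy $\delta$ costs $O(n^2\log(1/\delta))$ operations, however small $\delta$ is relative to $n$. The guarantee in [MR14] concerns a fixed $\delta$ as $n\to\infty$.

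## 6 Proofs

### 6.1 Preliminaries

For $z\perp v_0$, let $\psi_z(s)=\|\Pi(z+sv_0)\|$.

**Lemma 6.1.** *Let $\psi$ be either $\psi_z$ or $\sqrt{\mathsf D}$, and let $q(s)=\psi'(s)/s$.*

*(a) $\psi$ is convex and $1$-Lipschitz, and $\psi(-s)\le\psi(s)$ for $s\ge0$.*

*(b) On $(0,\infty)$ we have $q>0$ and $-s(\log q)'\ge(\psi')^2$ almost everywhere. In particular, $\psi$ is a strictly concave function of $s^2$ for $s\ge0$.*

*(c) For $\beta>0$, the maximizer $\mathsf T$ is unique, $\mathsf T=\beta\mu_*$, and $\mathsf R'=\mu_*^2$. The function $\mu_*^2$ is $2$-Lipschitz in $\log\beta$. If $\mathsf T>0$, then $1-\beta\mathsf F'(\mathsf T)\ge\mu_*^2$.*

*Proof.* The map $y\mapsto\|\Pi y\|$ is convex and $1$-Lipschitz, and $\frac12\|\Pi y\|^2$ has gradient $\Pi y$. For $\psi=\psi_z$, put $Y=(\psi^2)'/2=\langle v_0,\Pi(z+sv_0)\rangle$. Moreau's decomposition gives
$$Y(s)-s=-\langle v_0,\Pi_{\mathcal C^\circ}(z+sv_0)\rangle .$$
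This is non-negative because $v_0\in\mathcal C$. It is non-increasing because projections are monotone maps. Averaging gives the same two properties for $\psi=\sqrt{\mathsf D}$. Hence $Y\ge s$ and $Y'\le1$.

It follows that $\psi(s)^2-\psi(-s)^2=2\int_{-s}^sY\ge0$, which proves (a). Since $q=Y/(s\psi)$,
$$-s(\log q)'=1-\frac sY\big(Y'-(\psi')^2\big)\ge(\psi')^2,$$
which proves (b).

Strict concavity gives uniqueness and continuity of $\mathsf T$. The first-order condition and $\mathsf F(0)\ge0$ give $\mathsf T=\beta\mu_*$. The envelope theorem gives $\mathsf R'=\mathsf T^2/\beta^2=\mu_*^2$.

Where $\mathsf T>0$ we have $\beta q(\mathsf T)=1$, and (b) reads $1-\beta\mathsf F'(\mathsf T)\ge\mu_*^2$. So $\mathrm d\log\mathsf T/\mathrm d\log\beta\le\mu_*^{-2}$, and therefore $0\le\mathrm d\mu_*^2/\mathrm d\log\beta\le2(1-\mu_*^2)$. Where $\mathsf T=0$ we have $\mu_*=0$. ∎

### 6.2 Upper bounds: proofs of Lemmas 3.1 and 3.2

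*Proof of Lemma 3.1.* If $\langle u,v\rangle=s$, the increments of the two processes have variances $4(1-s^2)/n\le8(1-s)/n$. Hence $\mathbb E\lambda^+\le\mathbb E\hat\lambda$. The second inequality is immediate for $\beta=0$, so let $\beta>0$.

Write $g=z+\gamma v_0$ with $z\perp v_0$. Since $\beta\mu^2=\max_x(2x\mu-x^2/\beta)$, Lemma 6.1(a) gives
$$\hat\lambda\le2|\gamma|+\max_{\omega\ge0}J(\omega),\qquad J(\omega)=2\psi_z(\sqrt\omega)-\omega/\beta .$$
Define $\bar J$ in the same way, with $\sqrt{\mathsf D}$ in place of $\psi_z$. Both functions are concave. For each fixed $\omega$, concentration gives $\mathbb P(|J(\omega)-\bar J(\omega)|>t/\sqrt n)\le Ce^{-t^2/C}$.

Let $\epsilon=t/\sqrt n$, and let $[\omega_-,\omega_+]=\{\bar J\ge\mathsf R-3\epsilon\}$, with midpoint $\omega_0$. Suppose that $|J-\bar J|\le\epsilon$ at the four points $\omega_-,\omega_+,\omega_0,\mathsf T^2$.

Then $J(\omega_+)<J(\mathsf T^2)$, and also $J(\omega_-)<J(\mathsf T^2)$ unless $\omega_-=0$. So $J$ attains its maximum in $[\omega_-,\omega_+]$. On this interval, concavity gives
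$$J(\omega)\le2J(\omega_0)-J(2\omega_0-\omega)\le2(\mathsf R+\epsilon)-(\mathsf R-4\epsilon)=\mathsf R+6\epsilon .$$
Integrating the resulting tail bound finishes the proof. ∎

*Proof of Lemma 3.2.* The function defining $\mathsf R^{\rm rec}$ is strictly concave in $x^2$, and $\mathsf S<\sqrt\beta$. At $x=\mathsf S$, its first term has derivative $-1/(2\beta')$ with respect to $x^2$. Hence $\mathsf S=\mathsf T(\beta')$.

Put $\mu_*=\mu_*(\beta')$ and $\sigma_0=\beta/\beta'$. From $\mathsf S=\beta'\mu_*$ we get
$$\sigma_0=\sqrt{1+\beta\mu_*^2},\qquad \mathsf R^{\rm rec}=\sigma_0-\tfrac12\beta'\mu_*^2+\tfrac12\mathsf R(\beta').$$

Compare $\langle u,Zv\rangle$ with $\langle g',u\rangle+\langle g,v\rangle$, where $g'\sim\mathsf N(0,I_n/n)$ is independent of $g$. The comparison is valid because $1-ss'\le2-s-s'$ on $[-1,1]^2$. Maximizing over $u$ gives $\|\sqrt\beta\mu u_0+g'\|$. Up to an error that is uniform in $\mu$ and has mean at most $C/\sqrt n$, this equals
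$$\sqrt{1+\beta\mu^2}\le\sigma_0+\tfrac12\beta'(\mu^2-\mu_*^2).$$
Now apply Lemma 3.1 with parameter $\beta'+\epsilon$. ∎

### 6.3 Determinants: proof of Lemma 4.2

**(a)** The entries of $B=\zeta I-M_j$ have covariance
$$\mathbb EB_{ik}B_{i'k'}=\delta_{ik}\delta_{i'k'}+\delta_{ii'}\delta_{kk'}+\delta_{ik'}\delta_{ki'},$$
which is symmetric under $i\leftrightarrow i'$. The second derivative $\partial_{ik}\partial_{i'k'}\det$ is antisymmetric under the same exchange. Gaussian integration by parts gives $\frac{\mathrm d}{\mathrm dt}\mathbb E\det(D+\sqrt tB)=0$.

**(b)** Apply Proposition 4.1 with $\mathcal C=\mathbb R^{j+1}$ and $\Phi=0$. By Eq. (1), $\nu$ has mass $1/\mathsf B_j(0)$. The stationary points are the $2(j+1)$ unit eigenvectors, and exactly the two top ones have $H\succ0$. Thus
$$\bar{\mathsf A}_j(0)=2(j+1)\mathsf B_j(0),\qquad \mathbb E\big[\varphi(\xi)\det{}_+(\xi I-M_j)\big]=2\mathsf B_j(0)\,\mathbb E\varphi(\lambda_1(M_{j+1})).\tag{3}$$
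In particular $\mathsf A_j(0)=2\mathsf B_j(0)$.

The derivative in $m$ of $\det((m+\xi)I-M_j)$ is the sum of the $j$ principal minors of size $j-1$. Principal submatrices of a positive definite matrix are positive definite. Therefore, for $j\ge1$,
$$\mathsf A_j'\le j\mathsf A_{j-1},\qquad\bar{\mathsf A}_j'\le j\bar{\mathsf A}_{j-1},\qquad\mathsf B_j'=j\mathsf B_{j-1}.\tag{4}$$
Since $\mathsf A_0=\bar{\mathsf A}_0=1\le2\mathsf B_0(m)$ for $m\ge0$, induction on $j$ proves (b).

**(c)** By the same induction, it suffices to prove the inequality at $m=-2$ with a constant independent of $j$. Put $k=j+1$, and let $\chi_k$ be a chi variable with $k$ degrees of freedom. Shifting the means of $\xi$ and $\zeta$, and using (3), concentration and Jensen's inequality, we get
$$\mathsf A_j(-2)=2\mathsf B_j(0)\,\mathbb Ee^{-\lambda_1(M_k)-1}\le2\mathsf B_j(0)e^{-\mathbb E\lambda_1(M_k)},$$
$$\mathsf B_j(-2)=\mathsf B_j(0)\,\mathbb Ee^{-2\chi_k-2}\ge\mathsf B_j(0)e^{-2\sqrt k-2}.$$

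It remains to show that $\mathbb E\lambda_1(M_k)\ge2\sqrt k-C$. The spectrum of $M_k$ has the law of the spectrum of a tridiagonal matrix with centered diagonal and off-diagonal entries $\chi_{k-1},\dots,\chi_1$ [DE02]. Test that matrix on the unit vector that is constant on the first $d=\lceil\sqrt k\rceil$ coordinates and zero elsewhere. Since $\mathbb E\chi_s\ge\sqrt{s-1}$, this gives $\mathbb E\lambda_1\ge2(1-1/d)\sqrt{k-d}\ge2\sqrt k-6$.

**(d)** As in (4), $\partial_{m_1}\mathsf A_{ij}\le i\mathsf A_{i-1,j}$ and $\partial_{m_2}\mathsf A_{ij}\le j\mathsf A_{i,j-1}$. By induction on $i+j$, it suffices to treat $m_1=m_2=-1$. The case $i=j=0$ is trivial.

Otherwise, let $W$ be an $(i+1)\times(j+1)$ standard Gaussian matrix with top singular value $\sigma_1$. Apply Kac–Rice to $\langle u,Wv\rangle$ on a product of two spheres. The negative Hessian is the block matrix defining $\mathsf A_{ij}(0,0)$, and the two local maxima have value $\sigma_1$. As above,
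$$\mathsf A_{ij}(-1,-1)\le2\mathsf B_i(0)\mathsf B_j(0)e^{-\mathbb E\sigma_1},\qquad\mathsf B_j(-1)\ge\mathsf B_j(0)e^{-\sqrt{j+1}-1/2}.$$

Let $k_1\ge k_2$ be the dimensions of $W$. Its singular values have the law of those of a bidiagonal matrix with diagonal $\chi_{k_1},\chi_{k_1-1},\dots$ and off-diagonal $\chi_{k_2-1},\chi_{k_2-2},\dots$ [DE02]. Testing on the first $\lceil\sqrt{k_2}\rceil$ coordinates gives $\mathbb E\sigma_1\ge\sqrt{k_1}+\sqrt{k_2}-C$. ∎

### 6.4 Lower bounds: proof of Lemma 4.3

**Reduction to polyhedral cones.** Write $g=z+\gamma v_0$ and $\mathcal C'=\mathcal C\cap\{\mu\ge0\}$. For $x\ge0$, the inequality $Y\ge s$ from Section 6.1 shows that $\Pi(z+xv_0)\in\mathcal C'$. Hence
$$\mathbb E\|\Pi_{\mathcal C'}(g+xv_0)\|\ge\sqrt{\mathsf D(x)}-3/\sqrt n .\tag{5}$$
Take increasing polyhedral cones $\mathcal C_k\ni v_0$ whose union is dense in $\mathcal C'$. Then $\|\Pi_{\mathcal C_k}y\|\uparrow\|\Pi_{\mathcal C'}y\|$ for every $y$. We maximize over $\mathcal C_k$ and let $k\to\infty$ at the end.

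**Symmetric matrices.** Use Section 4 on $\mathcal C_k$ with $\theta=0$ and $h=\sqrt n\,\mathsf T$. Then $m\ge0$ and $f(v)=\xi+2m$. The maximizer is stationary with $H\succ0$. By Proposition 4.1, Lemma 4.2(c) and Eq. (1),
$$\begin{aligned}\mathbb Ee^{-\max f}&\le\int e^{1-2m}\mathsf A_j(m-2)\,\mathrm d\nu\le C\int e^{2-2m}\mathsf B_j(m-2)\,\mathrm d\nu\\&=C\int\mathbb E\big[r_+^je^{-2r}\big]\mathrm d\nu\le C\,\mathbb Ee^{-2\|\Pi_{\mathcal C_k}(G+hv_0)\|}.\end{aligned}$$
Apply Jensen's inequality on the left and concentration on the right. This gives
$$\mathbb E\max f\ge2\,\mathbb E\|\Pi_{\mathcal C_k}(G+hv_0)\|-C.$$
Finally, $\beta\mu^2\ge2\mathsf T\mu-\mathsf T^2/\beta$ implies $\lambda^+\ge n^{-1/2}\max f-\mathsf T^2/\beta$, where the last term is absent if $\beta=0$. Together with (5), this proves the claim.

**Rectangular matrices.** Put $x_1=\sqrt\beta\,\mathsf F(\mathsf S)\le\sqrt\beta$ and $\alpha_*=\mathsf S/\sqrt\beta$. By the proof of Lemma 3.2, $\alpha_*=x_1/\sqrt{1+x_1^2}$. Let $\Lambda$ be the maximum of
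$$\langle u,Zv\rangle+x_1\alpha+\mathsf S\mu(v),\qquad\alpha=\langle u,u_0\rangle,$$
over unit vectors $u$ in the half-space $\{\alpha\ge0\}$ and unit vectors $v\in\mathcal C_k$. Let $\Pi_1$ be the projection onto that half-space.

Rescale by $\sqrt n$. The variables $\zeta=\langle u,Wv\rangle$, $P_{u^\perp}Wv$, $P_{v^\perp}W^{\mathsf T}u$ and $P_{u^\perp}WP_{v^\perp}$ are independent and standard Gaussian. So the proof of Proposition 4.1 applies on products of faces. The reference measure is the product of the two measures $\nu$. The negative Hessian is the block matrix of $\mathsf A_{ij}(m_1,m_2)$, where $m_1=\sqrt n\,x_1\alpha\ge0$ and $m_2=\sqrt n\,\mathsf S\mu\ge0$. The value is $\zeta+m_1+m_2$.

Lemma 4.2(d), used at $(m_1-1,m_2-1)$, gives as before
$$\mathbb E\Lambda\ge\mathbb E\|\Pi_1(g'+x_1u_0)\|+\mathbb E\|\Pi_{\mathcal C_k}(g+\mathsf Sv_0)\|-C/\sqrt n .$$
Used at $(m_1,m_2)$, it bounds the law of the maximizing $u$ by $C$ times the law of the direction of $\Pi_1(g'+x_1u_0)$.

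The components of that projection along and orthogonal to $u_0$ have lengths within $C/\sqrt n$ of $x_1$ and $1$, in $L^1$. Hence the first expectation above is at least $\sqrt{1+x_1^2}-C/\sqrt n$, and $\mathbb E|\alpha-\alpha_*|\le C/\sqrt n$ at the maximizer. Evaluating $\langle u,Xv\rangle$ there gives
$$\sigma^+\ge\Lambda-x_1\alpha+\sqrt\beta\,\mu(v)(\alpha-\alpha_*).$$
Since $\sqrt{1+x_1^2}-x_1\alpha_*=\sqrt{1-\mathsf S^2/\beta}$, Eq. (5) completes the proof. ∎

### 6.5 Total variation: proof of Theorem 2

We use Theorem 1, which Appendix A derives from Lemmas 3.1 and 4.3. We may assume that $n$ is large. The symbol $\varepsilon$ denotes any quantity bounded by $Ce^{-cn}$.

Until Step 6, $\mathcal C$ is polyhedral. We use Section 4 with $\theta=\beta\sqrt n$ and $h=0$, so that $m=\theta\mu^2$.

**Step 1: a first moment bound.** Let $\theta_T=\theta\|P_Tv_0\|^2\le\theta(1-\mu^2)$. Expanding in the rank-one term,
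$$\det H=\det(\ell I-M_j)-\theta_T\det(\ell I-M_{j-1}),\qquad\det\hat H=r^j-\theta_Tr^{j-1}.\tag{6}$$
Here $M_j=M|_T$ and $M_{j-1}$ is a compression of it. The second terms are absent if $j=0$.

The ratio $\mathsf B_j/\mathsf B_{j-1}$ is the mean of the density proportional to $r_+^{j-1}e^{-(r-m)^2/2}$. This mean increases in $j$ and $m$, so it is at least $\sqrt{2/\pi}$. By Lemma 4.2(b), both determinants in (6) have absolute mean at most $Cn^{3/2}\mathsf B_j(m)$. So for either $f$ or $\hat f$, and any set $E$ of pairs,
$$\mathbb E\,\#\{\text{stationary }(v,w)\in E\}\le Cn^{3/2}\,\mathbb Q(E).\tag{7}$$

Let $y_x=G+xv_0$, and let $\mu_x$ be the overlap of $\Pi y_x/\|\Pi y_x\|$ with $v_0$. Apply $\phi_1(s)\le\int_{-1}^1\phi_1(s-u)\,\mathrm du$ to the coordinate along $v_0$. This gives, for $\varphi\ge0$,
$$\mathbb Q(\varphi)\le\int_{-1}^{\theta+1}\mathbb E\big[\varphi(y_x)\mathbf 1\{\Pi y_x\neq0,\ |\theta\mu_x-x|\le1\}\big]\,\mathrm dx.\tag{8}$$
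In particular, $\mathbb Q$ has mass at most $\theta+2$.

**Step 2: typical pairs.** Under $\mathbb Q$ and given $(v,w)$, the density of $r$ is proportional to $r_+^je^{-(r-m)^2/2}$. Its logarithm has second derivative at most $-1$, and its mode is $\rho=(m+\sqrt{m^2+4j})/2$. Hence
$$\mathbb Q\big(|r-\rho|>t\mid v,w\big)\le e^{-t^2/2}.\tag{9}$$

Let $\eta=a^4/100$ and $\Gamma(r)=r\mu+\langle w,v_0\rangle-\theta\mu$, and define
$$\mathcal G=\big\{(v,w):\ \mu\ge a/2,\ |\Gamma(\rho)|\le\eta\sqrt n\big\}.$$
At $y=y_x$ we have $\Gamma(r)=\langle G,v_0\rangle+x-\theta\mu_x$. By (8) and (9), $\mathbb Q(|\Gamma(\rho)|>\eta\sqrt n)\le\varepsilon$. By (7), the expected number of stationary points with $\mu\ge a/2$ outside $\mathcal G$ is at most $\varepsilon$. Theorem 1 with $t=c\sqrt n$ then shows that all global maximizers of $f$ and $\hat f$ lie in $\mathcal G$, except with probability $\varepsilon$.

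On $\mathcal G$, the inequality $\langle w,v_0\rangle\le0$ gives $\rho\ge\theta-2\eta\sqrt n/a$. Also $m\ge a^3\sqrt n/4$, $\rho\ge m$ and $\rho\ge m/2+\sqrt j$. With $c_1=a^3/8$, it follows that
$$\tau:=\rho-c_1\sqrt n\ \ge\ \max\big\{\theta(1-\mu^2),\ \sqrt j,\ c_1\sqrt n\big\}.\tag{10}$$

**Step 3: the vector problem.** We have $\mathbb E[|r|^j\mathbf 1\{r<0\}]=\mathsf B_j(-m)\le e^{-m^2/2}\mathsf B_j(m)$. Combine this with (6) and (9), used for both $j$ and $j-1$. The expected number of stationary points of $\hat f$ in $\mathcal G$ with $|r-\rho|>\eta\sqrt n$ is then at most $\varepsilon$.

Consider any other stationary point of $\hat f$ in $\mathcal G$. By (10), it has $r>0$ and $\hat H\succ0$. Write $G=z+\gamma v_0$ with $z\perp v_0$. Then $\gamma=\Gamma(r)$, so $|\gamma|\le2\eta\sqrt n$.

The point $v$ is the direction of $\Pi(z+sv_0)$, where $s=\gamma+\theta\mu\ge a^2\sqrt n/4$ and $\mu=\psi_z'(s)$. So $s$ solves
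$$\theta q(s)=1-\gamma/s .$$
On the interval $\{s\ge a^2\sqrt n/4,\ \psi_z'(s)\ge a/2\}$, Lemma 6.1(b) gives $s(\log q)'\le-a^2/4$. On the same interval, $|s\,(\log(1-\gamma/s))'|<a^2/4$. Hence there is at most one such point.

**Step 4: the matrix problem.** Put $\ell_*=\rho+j/\rho=\sqrt{m^2+4j}$. Fix a small $\delta>0$, and let $E$ be an event determined by $M$ with $\mathbb P(E)\le\varepsilon$. We claim that, on $\mathcal G$,
$$\mathbb E\Big[|\det H|\,\mathbf 1\big(E\cup\{|\ell-\ell_*|>\delta\sqrt n\}\big)\Big]\le\varepsilon\,\mathsf B_j(m).\tag{11}$$
Replacing $j$ by $j-1$ changes $\ell_*$ by $O(1)$. So by (6) it suffices to prove this for $\det(\ell I-M_j)$.

For $|t|\le m/2$, shift the means of $\xi$ and $\zeta$ and use $\ell_*-m=2(\rho-m)$. Lemma 4.2(b) and (9) give
$$\mathbb E\big[|\det(\ell I-M_j)|\,e^{t(\ell-\ell_*)}\big]=e^{t^2-2t(\rho-m)}\bar{\mathsf A}_j(m+2t)\le Cn\,e^{Ct^2}\,\mathsf B_j(m).$$
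Taking $t=\pm c\sqrt n$ with $c$ small handles the event $|\ell-\ell_*|>\delta\sqrt n$.

Otherwise $\ell\ge2\sqrt j+2\delta\sqrt n$, provided $\delta$ is small. Fix such an $\ell$ and let
$$\Upsilon=\sum_i\log\max\{|\ell-\lambda_i(M_j)|,\ \delta\sqrt n\}.$$
By the Hoffman–Wielandt inequality, $\Upsilon$ is $(1/\delta)$-Lipschitz in Frobenius norm. It dominates $\log|\det(\ell I-M_j)|$. The two are equal with probability $1-\varepsilon$, because $\mathbb E\lambda_1(M_j)\le2\sqrt j$. Concentration therefore gives
$$\mathbb E\det(\ell I-M_j)^2\le Ce^{2\mathbb E\Upsilon}\le C\big(\mathbb E|\det(\ell I-M_j)|\big)^2 .$$
By Cauchy–Schwarz and integration over $\ell$, the contribution of $E$ is at most $C\,\mathbb P(E)^{1/2}\bar{\mathsf A}_j(m)$. This proves (11).

Next we bound the top eigenvalue. For unit vectors $u,e$ and any vector $G'$,
$$\theta_T\langle u,e\rangle^2+2\langle G',u\rangle\le\tau+\|P_{e^\perp}G'\|^2/\tau+2|\langle G',e\rangle|,$$
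because $\theta_T\le\tau$. Sudakov–Fernique gives
$$\mathbb E\lambda_1\big((M+\theta v_0v_0^{\mathsf T})|_T\big)\le\tau+j/\tau+2.\tag{12}$$
By (10), $\ell_*-(\tau+j/\tau)\ge(\rho-\tau)^2/\rho\ge c_2\sqrt n$ for some $c_2>0$.

Let $E$ be the event that the eigenvalue in (12) exceeds $\ell_*-c_2\sqrt n/2$, and take $\delta\le c_2/4$. Integrating (11) against $\nu$ shows that the expected number of stationary points of $f$ in $\mathcal G$ with $H\not\succ0$ is at most $\varepsilon$.

**Step 5: the signed counts agree.** Put $\zeta=(\xi+\sqrt2N)/2$ and $\zeta'=(\xi-\sqrt2N)/2$. These are independent standard normal variables, and
$$f(v)+\sqrt2N=\Phi(v)+2\zeta,\qquad H=\hat H+(\zeta'I-M_j).$$
Proposition 4.1 and Lemma 4.2(a) give, for every bounded measurable $\varphi$,
$$\mathbb E\sum_{\substack{(v,w)\in\mathcal G\\ \text{stat. for }f}}\mathrm{sgn}(\det H)\,\varphi\big(v,f(v)+\sqrt2N\big)=\mathbb E\sum_{\substack{(v,w)\in\mathcal G\\ \text{stat. for }\hat f}}\mathrm{sgn}(\det\hat H)\,\varphi\big(v,\hat f(v)\big).\tag{13}$$

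By Step 3, $\hat f$ has at most $1+\varepsilon$ stationary points in $\mathcal G$ on average. By (13) with $\varphi=1$ and Step 4, the same holds for $f$. By Step 2, each global maximizer is one of these points, except with probability $\varepsilon$, and its sign is $+1$.

So in each problem, the expected number of other stationary points in $\mathcal G$ is at most $\varepsilon$. For $|\varphi|\le1$, each side of (13) is therefore within $\varepsilon$ of the expectation of $\varphi$ at the corresponding maximizer. This proves (a) for polyhedral cones and, with Step 2, proves (b).

For (c), let $-1\le x\le\theta+1$. Except with probability $\varepsilon$,
$$\langle v_0,\Pi y_x\rangle\ge\langle v_0,\Pi G\rangle-1\ge a\sqrt n/2,\qquad\|y_x\|\le4\sqrt n/a .$$
By (7) and (8), there is no stationary point with $\mu<a^2/8$, except with probability $\varepsilon$. Now apply (b) with $a^2/4$ in place of $a$.

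**Step 6: general cones.** Take increasing polyhedral cones $\mathcal C_k\ni v_0$ whose union is dense in $\mathcal C$. Their functions $\mathsf D$ converge locally uniformly, so their values of $\mu_*$ converge. Thus (a) holds for $\mathcal C_k$ for large $k$, with $a/2$ in place of $a$.

The values $\lambda^+$ and $\hat\lambda$ are convex functions of $X$ and $g$, so they are differentiable almost everywhere. Hence $v^+v^{+\mathsf T}$ and $\hat v$ are almost surely unique. On the event $\mu(v^+)>0$, which has probability $1-\varepsilon$, the sign of $v^+$ is also determined. So the maximizers and values for $\mathcal C_k$ converge to those for $\mathcal C$ on this event. Total variation distance can be tested on bounded continuous functions, so (a) passes to the limit. ∎

### 6.6 The algorithm: proof of Theorem 4

We return to the original scaling and write $v=v^+$, $S=\mathrm{supp}(v)$ and $Xv=\lambda^+v+w$. Here $w\le0$, and $w=0$ on $S$. Except with probability $\varepsilon$, the following hold for some constants $\kappa,c_3>0$.

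1. The point $v$ is the only stationary point, and $\|X\|\le L-1$.
2. If $d\perp v$ has at most $\kappa n$ non-zero entries outside $S$, then $\langle d,(\lambda^+I-X)d\rangle\ge c_3\|d\|^2$.
3. At most $\kappa n/2$ indices $i\notin S$ have $|w_i|\le\kappa/(4\sqrt n)$.

Property 1 follows from Theorem 2(c) and concentration.

For property 2, repeat (12) with $T$ replaced by $v^\perp\cap\mathbb R^{S\cup J}$, where $|J|\le\kappa n$. The bound increases by at most $\kappa\sqrt n/c_1$, and there are at most $(e/\kappa)^{\kappa n}$ sets $J$. For small $\kappa$, a union bound shows that all these top eigenvalues are below $\ell_*-c_2\sqrt n/2$, except on an event $E$ of probability $\varepsilon$. Now apply (11).

Property 3 follows from (7) and (8), since the independent coordinates of $y_x$ each lie in $[-\kappa/4,\kappa/4]$ with probability at most $\kappa/4$.

**Part (a).** Let $\Delta(u)=\lambda^+-\langle u,Xu\rangle$ and $\tilde X=X+LI$, so that $I\preceq\tilde X\preceq2LI$. The successor $u'$ of $u$ maximizes $\langle\,\cdot\,,\tilde Xu\rangle$ over $\mathcal S$. Expanding the quadratic form around $u$ gives
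$$\Delta(u')+\|u'-u\|^2\le\Delta(\tilde u)+2L\|\tilde u-u\|^2\qquad\text{for all }\tilde u\in\mathcal S.\tag{14}$$
Taking $\tilde u=u$ shows that $\Delta(u^k)$ decreases and that $\|u^{k+1}-u^k\|\to0$. Every limit point is thus a fixed point of the iteration. Fixed points are stationary, so every limit point equals $v$.

**Part (b).** Write $u=\alpha v+d\in\mathcal S$ with $d\perp v$. Let $\delta>0$ be small, and suppose $\|d\|^2\le r_0^2:=\min\{\kappa\delta^2/2,\,1/12\}$.

Let $d_2$ be the restriction of $d$ to the indices $i\notin S$ with $|w_i|>\kappa/(4\sqrt n)$ and $d_i\le\delta/\sqrt n$. Since $d\ge0$ outside $S$, we have $\|d_2\|^2\le(4\delta/\kappa)|\langle w,d\rangle|$. By property 3 and the choice of $r_0$, property 2 applies to $d-d_2$.

Now $\Delta(u)=b_1+b_2$, where $b_1=2\alpha|\langle w,d\rangle|$ and $b_2=\langle d,(\lambda^+I-X)d\rangle$. For $\delta$ small enough,
$$b_2\ge\tfrac12c_3\|d\|^2-C\|d_2\|^2\ge\tfrac12c_3\|d\|^2-\tfrac14b_1,\qquad\text{so}\qquad\Delta(u)\ge\tfrac34b_1+\tfrac12c_3\|d\|^2 .\tag{15}$$

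Put $\delta_0=c_3r_0^2/4$. We claim that $\Delta(u)\le\delta_0$ forces $\|d\|<r_0$. If not, consider the minimum of $\Delta$ over $\{\|d\|\ge r_0\}$. By (15) it is attained at a point with $\|d\|>r_0$. That point is a second local maximum of $\langle u,Xu\rangle$, contradicting property 1.

For $t\in(0,1)$, let $\tilde u\in\mathcal S$ be the normalization of $\alpha v+(1-t)d$. Then $\|\tilde u-u\|\le2t\|d\|$. By (15) we have $(1-t)b_2\ge-\Delta(u)/3$, so
$$\Delta(\tilde u)=\frac{\Delta(u)-t\big(\Delta(u)+(1-t)b_2\big)}{1-(2t-t^2)\|d\|^2}\le\frac{1-2t/3}{1-t/6}\,\Delta(u)\le(1-t/2)\,\Delta(u).$$
By (14) and (15), $\Delta(u')\le(1-t/2+Ct^2)\Delta(u)$. A small constant $t$ gives geometric decay of $\Delta(u^k)$, and (15) turns this into (b).

**The support.** Except with probability $Cn^{-3}$, we have $\min_i|(y_x)_i|>n^{-4}$ and $\|y_x\|\le n$. By (7) and (8), except with probability $C/n$, every entry of $\tilde Xv=(\lambda^++L)v+w$ has modulus at least $n^{-5}$. Once $2L\|u^k-v\|<n^{-5}$, the vector $\tilde Xu^k$ has the same signs as $\tilde Xv$. Then $u^{k+1}$ has support $S$. ∎

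## Appendix A. Proof of Theorems 1 and 3

Lemmas 3.1 and 4.3 place $\mathbb E\lambda^+$ and $\mathbb E\hat\lambda$ within $C/\sqrt n$ of $\mathsf R(\beta)$. Concentration gives the bounds on the values.

For the overlap, let $\epsilon=(t/(\beta\sqrt n))^{1/2}$. The claim is trivial unless $\epsilon\le1/2$. Using the same noise for different values of $\beta$, and then Lemma 6.1(c),
$$\lambda^+(\beta\pm\epsilon\beta)\ge\lambda^+(\beta)\pm\epsilon\beta\,\mu(v^+)^2,\qquad\mathsf R(\beta\pm\epsilon\beta)\le\mathsf R(\beta)\pm\epsilon\beta\mu_*^2+C\beta\epsilon^2 .$$
The value bound at these three parameters gives
$$|\mu(v^+)^2-\mu_*^2|\le C\epsilon+\frac{2t}{\epsilon\beta\sqrt n}\le C\epsilon .$$
The argument for $\hat v$ is identical.

For Theorem 3, Lemma 3.2 at $\epsilon=0$, Lemma 4.3 and concentration give the bound on the value. The maximum in Lemma 3.2 is also concentrated, and it is at least $\sigma^++\epsilon\mu(v^+)^2/2$. Take $\epsilon=\pm\sqrt t\,n^{-1/4}$; the claim is trivial unless $|\epsilon|\le\beta'/2$. The same computation, with $\mathsf R'(\beta')=\mathsf F(\mathsf S)^2$, gives the bound on the overlap. ∎

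## Appendix B. Proof of Corollary 2.4

**The case $\beta>0$.** Let $V_i=\sqrt n\,v_{0,i}$ and
$$\hat{\mathsf D}(x)=\frac1n\sum_i(xV_i+G_i)_+^2,\qquad\hat{\mathsf F}=\big(\sqrt{\hat{\mathsf D}}\big)'.$$
The vector $\hat v$ maximizes $\langle g+\hat xv_0,v\rangle$ over $\mathcal S$, where $\hat x=\beta\mu(\hat v)$. So with probability tending to one,
$$\hat x=\beta\hat{\mathsf F}(\hat x),\qquad\hat\lambda=2\sqrt{\hat{\mathsf D}(\hat x)}-\hat x^2/\beta .$$
By Theorem 1, $\hat x-\mathsf T\to0$ in probability.

Under (H) the $V_i^2$ are uniformly integrable. The monotone function $\frac12\hat{\mathsf D}''(x)=\frac1n\sum_iV_i^2\mathbf 1\{xV_i+G_i>0\}$ therefore converges in probability to a continuous limit. The convergence is locally uniform, by monotonicity. Hence $\hat{\mathsf F}'\to\mathsf F_V'$ locally uniformly in probability. Moreover, $1-\beta\mathsf F_V'(\mathsf T_V)>0$ by Lemma 6.1(c) in the limit. Expanding around $\mathsf T$,
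$$\mu(\hat v)-\mu_*=\frac{\hat{\mathsf F}(\mathsf T)-\mathsf F(\mathsf T)}{1-\beta\mathsf F_V'(\mathsf T_V)+o_P(1)},\qquad\hat\lambda-\mathsf R=2\sqrt{\hat{\mathsf D}(\mathsf T)}-2\sqrt{\mathsf D(\mathsf T)}+O_P(1/n).$$

The centered summands of $\hat{\mathsf D}(\mathsf T)$ and $\hat{\mathsf D}'(\mathsf T)$ are bounded by $C(1+V_i)(1+G_i^2)$, so Lindeberg's condition holds. The delta method gives
$$\sqrt n\,\big(\hat\lambda-\mathsf R,\ \mu(\hat v)-\mu_*\big)\Rightarrow\mathsf N\big(0,\mathbb E\,\mathrm{Cov}(\Xi\mid V)\big).$$
Apply Theorem 2(a), and divide out the characteristic function of $\sqrt2N$.

**The case $\beta=0$.** Take $v_0=(1,\dots,1)/\sqrt n$, so that $\mathsf D$ does not depend on $n$. Choose $\beta_0\le1$ with $\beta_0\mathsf F'\le1/2$ on $[-2,2]$. We first show that
$$\sup_{\beta\le\beta_0}\mathbb E|\mu(v^+)-\mu_*|\le C/\sqrt n.\tag{16}$$

Let $\Delta_x=\sqrt n\,|\mu_x-\mathsf F(x/\sqrt n)|$, with $\mu_x=0$ if $\Pi y_x=0$. The overlap $\mu_x$ is a smooth function of two i.i.d. averages, and its denominator is bounded below except with exponentially small probability. Hence $\mathbb E\Delta_x^3\le C$, uniformly over the range of $x$ in (8).

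The condition $|\theta\mu_x-x|\le1$ implies $|x-\sqrt n\,\mathsf T|\le2(1+\Delta_x)$. It therefore also implies $\sqrt n\,|\mu_x-\mu_*|\le C(1+\Delta_x)$. By (2) and (8),
$$\sqrt n\,\mathbb E|\mu(v^+)-\mu_*|\le C\int\frac{\mathbb E(1+\Delta_x)^3}{(1+|x-\sqrt n\,\mathsf T|)^2}\,\mathrm dx\le C,$$
which is (16).

The derivative of $\lambda^+-\mathsf R$ in $\beta$ is $\mu(v^+)^2-\mu_*^2$ almost everywhere. Integrating (16) gives
$$\sqrt n\;\mathbb E\big|(\lambda^+(\beta)-\mathsf R(\beta))-(\lambda^+(0)-\sqrt2)\big|\le C\beta .$$
Let $n\to\infty$ and then $\beta\to0$. The limiting variance tends to $2\,\mathrm{Var}(\zeta_+^2)-2=1/2$. ∎
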